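\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\almost}{\langle\mathsf{Almost}\rangle}
\newcommand{\positive}{\langle\mathsf{Positive}\rangle}
\newcommand{\qctl}{\mathrm{QCTL}}
\newcommand{\Next}{{\bigcirc}}
\newcommand{\until}{\mathbin{\mathcal U}}
\newcommand{\wuntil}{\mathbin{\mathcal W}}
\newcommand{\Sups}{\mathsf{Sup}}
\newcommand{\Succ}{\mathsf{Succ}}
\newcommand{\Av}{\mathsf{Av}}
\newcommand{\AU}{\mathsf{AU}}
\newcommand{\lab}{\mathcal L}
\newcommand{\B}{\mathcal B}
\newcommand{\Cmax}{\mathcal C_{\max}}
\newcommand{\Jmax}{\mathcal J_{\max}}
\newcommand{\leQ}{\preccurlyeq_Q}
\newcommand{\leS}{\preccurlyeq_Q^*}
\newcommand{\leW}{\preccurlyeq_Q^\omega}
\newcommand{\ke}{k_{\mathrm{edge}}}
\newcommand{\ks}{k_{\mathrm{stop}}}

\title{A Dichotomy for Qualitative Refinement of\\ Markov Decision Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
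\begin{document}
\maketitle

\begin{abstract}
We study the refinement relation that almost-sure and positive properties induce on Markov decision processes (MDPs). Chatterjee, Chmel\'ik and Daca showed that for the logics $\qctl$ and $\qctl^*$ this relation is combined simulation, and is computable in quadratic time, provided that nondeterministic and random choices occur in separate states. We determine how far this hypothesis can be weakened. Their theorem holds for every implementation as soon as the supports at each state of the specification satisfy an exchange property. This condition is optimal: if one state may have any prescribed family of supports without the property, then $\qctl$ refinement is coNP-complete and $\qctl^*$ refinement is undecidable. The proofs use a new simulation relation that characterizes qualitative $\omega$-regular refinement on all finite MDPs.
\end{abstract}

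\section{Introduction}

\noindent{\bf Qualitative refinement.}
A qualitative property of a Markov decision process (MDP) says that some strategy achieves a temporal objective with probability~1, or with positive probability. The logic $\qctl^*$ expresses such properties, and $\qctl$ is its CTL-like fragment. For a state $s$ of an implementation $G$ and a state $t$ of a specification $G'$, write $s\leS t$ (resp.\ $s\leQ t$) if every $\qctl^*$ (resp.\ $\qctl$) formula true at $s$ is true at $t$. Chatterjee, Chmel\'ik and Daca~\cite{CCD14} proved that both relations equal the largest \emph{combined simulation} $\Cmax$, which is computable in quadratic time. They built an assume-guarantee method on this theorem.

\smallskip\noindent{\bf The alternation hypothesis.}
The MDPs of~\cite{CCD14} are \emph{alternating}: a state offers either a choice of deterministic moves or a single distribution. In the general model a state offers a choice of distributions. Splitting each step in two does not remove the hypothesis, because formulas can then observe the intermediate states. So it is natural to ask for which MDPs the theorem holds, and whether $\leS$ can be computed for the others.

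\smallskip\noindent{\bf Our contributions.}
We answer both questions. The \emph{shape} of a state is the family of supports of its actions. A shape $\B$ has the \emph{exchange property} if
\begin{equation}\label{eq:exch}
\text{for all $B\in\B$ and $v\in\textstyle\bigcup\B$ there is $B'\in\B$ with $v\in B'\subseteq B\cup\{v\}$.}
\end{equation}
\begin{enumerate}
\item We introduce \emph{progress simulation}, and prove that on all finite MDPs it characterizes the relation $\leW$ induced by $\qctl^*$ extended with $\omega$-regular path formulas (Theorem~\ref{thm:omega}).
\item If every shape in $G'$ has the exchange property, then for \emph{arbitrary} $G$ we have ${\leW}={\leS}={\leQ}=\Cmax$, computable in time $O(|G|\,|G'|)$ for any number of actions (Theorem~\ref{thm:exchange}). The theorem of~\cite{CCD14} is the case where both MDPs are alternating.
\item No further shape can be allowed. For every shape without the exchange property, one state of that shape in an otherwise alternating $G'$ makes $\leQ$ coNP-complete and $\leS$ undecidable (Theorems~\ref{thm:conp} and~\ref{thm:undec}). For example, one choice between a deterministic move and a coin toss suffices. Undecidability holds for a fixed alternating $G$ with 18 states.
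\end{enumerate}
Theorem~\ref{thm:main} states the resulting dichotomy.

\smallskip\noindent{\bf Related works.}
Besides~\cite{CCD14}, the closest work is that of Chatterjee, de Alfaro, Faella and Legay~\cite{CDFL09}, on the equivalences induced by qualitative logics with negation. They showed that for non-alternating MDPs local partition refinement fails and the starred logic can be strictly finer. For the unstarred logic they obtained a coNP upper bound by splitting with almost-sure until sets. Theorem~\ref{thm:until} adapts that argument to preorders, and Corollary~\ref{cor:neg} gives the matching lower bound. To our knowledge, the decidability of $\leS$ on general MDPs had not been settled.

Song et al.~\cite{SZGN13} characterize the relations induced by quantitative PCTL and PCTL$^*$. Trace refinement of MDPs, which compares exact probabilities, is undecidable~\cite{FKS16}; in our results only supports matter. Simulation and alternating simulation are due to~\cite{Mil71,AHKV98}, and our quadratic algorithm follows the approach of~\cite{CCK12}. Assuming the strong exponential time hypothesis, the exponent~2 is optimal already for ordinary simulation~\cite{GM24}. Our undecidability proof cross-checks the answers to two separately posed questions, an idea from multiplayer games and distributed synthesis~\cite{PR79,PR90}.

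\smallskip\noindent{\bf Organization of the paper.}
Section~\ref{sec:defn} contains the definitions. Section~\ref{sec:sim} introduces the simulation relations, and Section~\ref{sec:char} connects them with the logics. Section~\ref{sec:lower} proves the lower bounds and the dichotomy.

\section{MDPs and Qualitative Logics}\label{sec:defn}

\noindent{\bf MDPs.}
An \emph{MDP} $G=(S,\Av,\delta,\lab)$ consists of a finite set $S$ of states, a finite nonempty set $\Av(s)$ of actions for each state, a distribution $\delta(s,a)$ on $S$ for each $a\in\Av(s)$, and a labeling $\lab$ of states by sets of atomic propositions. Let $\Sups(s)$ be the family of supports of the distributions $\delta(s,a)$, and let $\Succ(s)=\bigcup\Sups(s)$. The size $|G|$ is the sum of the support sizes over all state-action pairs. A \emph{strategy} maps each finite sequence of states to an action of its last state. Together with an initial state it defines a probability measure on $S^\omega$.

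\smallskip\noindent{\bf Shapes.}
The \emph{shape} of $s$ is $\Sups(s)$, up to renaming of its points. A \emph{choice state} has only singleton supports, and a \emph{random state} has one action. An MDP is \emph{alternating} if each state is of one of these kinds. Both kinds satisfy~\eqref{eq:exch}. So do the shapes $\{K\cup\{v\}\mid v\in V\}$, where each action reaches its own target or a common set $K$ of failures, and the family of all $k$-subsets of a set. The shape $\{\{1\},\{2,3\}\}$ does not.

\smallskip\noindent{\bf Logics.}
With $p$ an atomic proposition, the state and path formulas of $\qctl^*$ are
\begin{align*}
\psi&::=p\mid\neg p\mid\psi\vee\psi\mid\psi\wedge\psi\mid\almost(\varphi)\mid\positive(\varphi),\\
\varphi&::=\psi\mid\varphi\vee\varphi\mid\varphi\wedge\varphi\mid\Next\varphi\mid\varphi\until\varphi\mid\varphi\wuntil\varphi .
\end{align*}
Next, until and weak until have their usual meaning. A state satisfies $\almost(\varphi)$ (resp.\ $\positive(\varphi)$) if some strategy from it gives $\varphi$ probability~1 (resp.\ positive probability). In $\qctl$ the path formulas are $\Next\psi$, $\psi_1\until\psi_2$ and $\psi_1\wuntil\psi_2$.

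In $\qctl^\omega$ a path formula is an $\omega$-regular language $K$ over a finite alphabet of state formulas. A sequence $s_0s_1\cdots$ satisfies $K$ if there is $\psi_0\psi_1\cdots\in K$ with $s_j\models\psi_j$ for all $j$. This logic contains $\qctl^*$: a path formula is monotone in its maximal state subformulas, so their conjunctions can serve as letters. Model checking is decidable for all three logics~\cite{CY95,BK08}.

\smallskip\noindent{\bf Logical relations.}
From now on $G$ and $G'$ are MDPs with state sets $S$ and $S'$. The three logics induce relations ${\leW}\subseteq{\leS}\subseteq{\leQ}\subseteq S\times S'$. For $R\subseteq S\times S'$ and $X\subseteq S$, let $R(X)$ be the image of $X$, and let $R(s)=R(\{s\})$. A sequence $t_0t_1\cdots$ is \emph{above} $s_0s_1\cdots$ if $(s_j,t_j)\in R$ for all $j$.

Let $R$ be one of the logical relations and $s\in S$. For each $t\notin R(s)$ choose a formula of that logic true at $s$ and false at $t$, and let $\chi_s$ be their conjunction. Put $\chi_X=\bigvee_{s\in X}\chi_s$. Then $\chi_X$ holds throughout $X$, and in $G'$ it holds exactly on $R(X)$.

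\section{Simulation Relations and Their Computation}\label{sec:sim}

All relations $R\subseteq S\times S'$ in this section relate only states with equal labels.

\smallskip\noindent{\bf Combined and joint simulation.}
Consider the following conditions on a pair $(s,t)\in R$.
\begin{description}
\item[(Sim)] For every $u\in\Succ(s)$, the set $\Succ(t)$ meets $R(u)$.
\item[(Alt)] For every $A\in\Sups(s)$ there is $B\in\Sups(t)$ with $B\subseteq R(A)$.
\item[(Joint)] For every $A\in\Sups(s)$ and $u\in A$ there is $B\in\Sups(t)$ with $B\subseteq R(A)$ and $B\cap R(u)\neq\emptyset$.
\end{description}
The relation $R$ is a \emph{combined simulation}~\cite{CCD14} if all its pairs satisfy (Sim) and (Alt). It is a \emph{joint simulation} if they satisfy (Joint), which is a relational form of the operator $\mathsf{Apre}$ of~\cite{dAHK98}. The largest such relations are $\Cmax$ and $\Jmax$, and clearly $\Jmax\subseteq\Cmax$.

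\begin{example}\label{ex:gap}
Let $s,t$ have the same label, with $\Sups(s)=\{\{s,g\}\}$ and $\Sups(t)=\{\{t\},\{g',e'\}\}$. The states $g,g',e'$ are absorbing, and $p$ labels only $g$ and $g'$. Then $\{(s,t),(g,g')\}$ is a combined simulation, but $\almost(\mathsf{true}\until p)$ holds at $s$ and fails at $t$.\qed
\end{example}

\begin{lemma}\label{lem:exch}
If every shape in $G'$ has the exchange property, then $\Jmax=\Cmax$.
\end{lemma}
\begin{proof}
Let $R=\Cmax$, $(s,t)\in R$ and $u\in A\in\Sups(s)$. By (Alt) there is $B\in\Sups(t)$ with $B\subseteq R(A)$, and by (Sim) there is $v\in\Succ(t)\cap R(u)$. The support $B'$ given by~\eqref{eq:exch} contains $v$ and lies in $B\cup\{v\}\subseteq R(A)$.\qed
\end{proof}

\begin{proposition}\label{prop:alg}
For all MDPs, $\Jmax$ can be computed in time $O(|G|\,|G'|)$.
\end{proposition}
\begin{proof}
We count a comparison of labels as one step. For $A\in\Sups(s)$ and $B\in\Sups(t)$ consider the monotone Boolean equations
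\begin{gather*}
\rho_{s,t}=[\lab(s)=\lab'(t)]\wedge\bigwedge_{A\in\Sups(s)}\ \bigwedge_{u\in A}\ \bigvee_{B\in\Sups(t)}(\alpha_{s,A,t,B}\wedge\beta_{u,t,B}),\\
\alpha_{s,A,t,B}=\bigwedge_{v\in B}\gamma_{s,A,v},\qquad
\gamma_{s,A,v}=\bigvee_{u\in A}\rho_{u,v},\qquad
\beta_{u,t,B}=\bigvee_{v\in B}\rho_{u,v}.
\end{gather*}
They restate (Joint), so in the greatest solution $\rho$ describes $\Jmax$. Each of the four families has total size $O(|G|\,|G'|)$. The greatest solution is found in linear time by propagating the value false, with a counter for each disjunction.\qed
\end{proof}

\noindent{\bf Schemes.}
We next define a non-local condition. A \emph{scheme} $(M,h,F)$ for $G$ consists of a finite directed graph $M$, a map $h:M\to S$ and a set $F\subseteq M$ such that
\begin{itemize}
\item $h$ maps the successors of each node $m$ bijectively onto a member of $\Sups(h(m))$;
\item $F$ is reachable from every node.
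\end{itemize}
We say that $m$ is \emph{over} $h(m)$, and write $\Succ(P)$ for the set of successors of $P\subseteq M$. Every node has a successor, so it has a path of positive length to $F$. A node $m$ defines a finite-memory strategy from $h(m)$, under which $F$ is almost surely visited infinitely often.

\smallskip\noindent{\bf Progress simulation.}
Fix $R$ and a scheme. A \emph{configuration} is a pair $(P,t)$ with $\emptyset\ne P\subseteq M$ and $(h(m),t)\in R$ for all $m\in P$. We write $(m,t)$ for $(\{m\},t)$. A configuration is \emph{final} if $P$ meets $F$. There is a \emph{move} $(P,t)\to(P',t')$ between configurations if
\[
P'\subseteq\Succ(P)\quad\text{and}\quad t'\in B\subseteq R(h(\Succ(P)))\ \text{ for some }B\in\Sups(t).
\]
Thus one action of $G'$ may be justified by several histories of $G$ together.

\begin{definition}
$R$ is a \emph{progress simulation} if all its pairs satisfy \emph{(Sim)} and, for every scheme, each configuration $(m,t)$ reaches a final configuration in one or more moves.
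\end{definition}

A move $(m,t)\to(m',t')$ is said to \emph{follow} the edge from $m$ to $m'$. If $(h(m),t)$ satisfies (Joint), then every edge leaving $m$ can be followed. Following a path to $F$ gives the next lemma.

\begin{lemma}\label{lem:joint}
Every joint simulation is a progress simulation.
\end{lemma}

\section{Characterization of Qualitative Simulation for All MDPs}\label{sec:char}

We use two standard facts. Every $\omega$-regular language has a deterministic parity automaton. In a finite MDP with a parity objective, some deterministic memoryless strategy is optimal from all states~\cite{CJH04}.

\begin{lemma}\label{lem:transfer}
Let $R$ be a progress simulation and $(s,t)\in R$. Let $\Phi\subseteq S^\omega$ be $\omega$-regular, and let $\Phi'\subseteq (S')^\omega$ be a measurable set containing every sequence above a member of $\Phi$. If $\Phi$ can be achieved from $s$ with probability~1 (resp.\ positive probability), then so can $\Phi'$ from $t$.
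\end{lemma}
\begin{proof}
Take the product of $G$ with a deterministic parity automaton for $\Phi$, and fix an optimal memoryless strategy. This gives a finite Markov chain with a projection $h$ to $S$ and an initial node $m_s$ over $s$. Call a bottom strongly connected component \emph{accepting} if its least priority is even. Let $M$ consist of the nodes from which only accepting bottom components are reachable. Let $F$ consist of the nodes of least priority in each accepting bottom component. Then $(M,h,F)$ is a scheme. Every path from $m_s$ that visits $F$ infinitely often projects into $\Phi$.

We claim that from every configuration $(m,t_0)$, some strategy of $G'$ almost surely produces a sequence above the projection of a path from $m$ that visits $F$ infinitely often. For each configuration $(m,t_0)$, fix moves
\[
(\{m\},t_0)=(P_0,t_0)\to\cdots\to(P_k,t_k),\qquad k\geq1,
\]
ending in a final configuration, with witnessing supports $B_0,\dots,B_{k-1}$. The strategy works in phases. In a phase it plays actions with these supports for as long as the states $t_1,t_2,\dots$ come up.
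\begin{itemize}
\item If $t_k$ is reached, the phase \emph{succeeds}, and we pick $m'\in P_k\cap F$.
\item If some $v\in B_j\setminus\{t_{j+1}\}$ comes up, the phase ends, and we pick $m'\in\Succ(P_j)$ with $(h(m'),v)\in R$. It exists by the definition of a move.
\end{itemize}
In both cases, tracing predecessors back through the sets $P_j$ gives a path from $m$ to $m'$, and the states visited in the phase are above its projection. The next phase starts from $m'$ and the current state. There are finitely many configurations, so phases have bounded length and succeed with conditional probability at least some fixed $\varepsilon>0$. Almost surely infinitely many succeed, and concatenating the paths proves the claim.

If $\Phi$ is achieved with probability~1, then $m_s\in M$, and we apply the claim to $(m_s,t)$. If it is achieved with positive probability, the chain has a path from $m_s$ to some $m\in M$. By (Sim), $G'$ has a path from $t$ above its projection. A strategy can traverse that path with positive probability and then apply the claim.\qed
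\end{proof}

\begin{theorem}\label{thm:omega}
For all MDPs $G$ and $G'$, the relation $\leW$ is the largest progress simulation.
\end{theorem}
\begin{proof}
\emph{First implication.} Let $R$ be a progress simulation. We show by induction that state formulas transfer along $R$. Literals and Boolean connectives are immediate. For a path formula $K$, the sequences in $S^\omega$ that satisfy $K$ form an $\omega$-regular set. By the induction hypothesis, every sequence above one of them satisfies $K$. So Lemma~\ref{lem:transfer} handles both quantifiers.

\emph{Second implication.} Let $R={\leW}$. Literals show that $R$ preserves labels, and the formulas $\positive(\Next\chi_u)$ give (Sim). Fix a scheme and a configuration $(m,t)$. Let $K$ be the $\omega$-regular language of all words
\[
\chi_{h(m_0)}\chi_{h(m_1)}\cdots\chi_{h(m_k)}\,\mathsf{true}^\omega,
\]
where $m_0\cdots m_k$ is a path from $m$ to $F$ and $k\geq1$. The strategy defined by $m$ shows $h(m)\models\almost(K)$. Hence some strategy $\tau$ achieves $K$ almost surely from $t$.

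For a sequence $t_0t_1\cdots$ with $t_0=t$, put $P_0=\{m\}$ and
\[
P_{j+1}=\{m'\in\Succ(P_j)\mid(h(m'),t_{j+1})\in R\}.
\]
The sequence satisfies $K$ iff $P_k$ meets $F$ for some $k\geq1$. Choose a shortest history $t_0\cdots t_k$ with this property and with positive probability under $\tau$. Let $j<k$, let $B$ be the support played by $\tau$ after $t_0\cdots t_j$, and let $v\in B$. The history $t_0\cdots t_jv$ has positive probability, and $P_1,\dots,P_j$ miss $F$. Its last set must therefore be nonempty, since otherwise no continuation satisfies $K$. This says $v\in R(h(\Succ(P_j)))$. Thus $(P_j,t_j)\to(P_{j+1},t_{j+1})$ is a move for each $j<k$.\qed
\end{proof}

For $X,Y\subseteq S$, let $\AU(Y,X)$ be the set of states from which $Y\until X$ can be achieved almost surely. It is computable in polynomial time~\cite{BK08}. Define $\AU'$ likewise for $G'$. We add one more condition on a pair $(s,t)\in R$.
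\begin{description}
\item[(Until)] For all $X,Y\subseteq S$, if $s\in\AU(Y,X)$ then $t\in\AU'(R(Y),R(X))$.
\end{description}

\begin{theorem}\label{thm:until}
For all MDPs $G$ and $G'$, the relation $\leQ$ is the largest combined simulation whose pairs satisfy \emph{(Until)}. Deciding $s\leQ t$ is in coNP.
\end{theorem}
\begin{proof}
The formulas $\positive(\Next\chi_u)$, $\almost(\Next\chi_A)$ and $\almost(\chi_Y\until\chi_X)$ show that $\leQ$ satisfies the three conditions.

Conversely, let $R$ satisfy them. We transfer formulas along $R$ by induction. Positive next and positive until assert the existence of a finite path, so they transfer by (Sim). Almost-sure next transfers by (Alt), and almost-sure until by (Until). A violation of $\psi_1\wuntil\psi_2$ has a finite witness. So $\almost(\psi_1\wuntil\psi_2)$ defines the largest set $Z$ in which each state satisfies $\psi_2$, or satisfies $\psi_1$ and has a support inside $Z$. By (Alt), $R(Z)$ is a set of the same kind in $G'$. Finally, as in~\cite{CCD14},
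\[
\positive(\psi_1\wuntil\psi_2)\equiv\positive\bigl(\psi_1\until\almost(\psi_1\wuntil\psi_2)\bigr).
\]
Indeed, almost every play eventually stays in an end component and visits all its states~\cite{BK08}. If $\psi_1$ holds along the whole play, a strategy can keep it true forever from that component.

For the upper bound, start with $R$ equal to equality of labels, and repeatedly delete a pair that violates a condition. The conditions on a pair are monotone in $R$, so no pair of $\leQ$ is ever deleted. When no deletion is possible, $R={\leQ}$. Hence $s\not\leQ t$ is certified by at most $|S|\,|S'|$ deletions, each accompanied by sets $X,Y$ where needed.\qed
\end{proof}

\begin{theorem}\label{thm:exchange}
For all MDPs $G$ and $G'$ we have
\[
\Jmax\subseteq{\leW}\subseteq{\leS}\subseteq{\leQ}\subseteq\Cmax .
\]
If every shape in $G'$ has the exchange property, the five relations coincide and can be computed in time $O(|G|\,|G'|)$.
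\end{theorem}
\begin{proof}
The inclusions follow from Lemma~\ref{lem:joint} and Theorems~\ref{thm:omega} and~\ref{thm:until}. The rest follows from Lemma~\ref{lem:exch} and Proposition~\ref{prop:alg}.\qed
\end{proof}

\begin{remark}
In~\cite{CCD14} a proposition $\mathsf{turn}$ marks the choice states. Treating it as an ordinary atomic proposition recovers their statement. Theorem~\ref{thm:exchange} does not need it.
\end{remark}

\section{Lower Bounds and the Dichotomy}\label{sec:lower}

Fix a shape $\B$ without the exchange property. There are $B_0\in\B$ and $v\in\bigcup\B$ such that every member containing $v$ has a point outside $B_0\cup\{v\}$. In particular $v\notin B_0$. All distributions below are uniform.

\smallskip\noindent{\bf The switch.}
Let $\iota',g',e'$ be distinct choice or random states. Map the points of $B_0$ to $\iota'$, the point $v$ to $g'$, and all other points to $e'$. The \emph{switch} is a state $w$ whose supports are the images of the members of $\B$. We use only two of its properties.
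\begin{description}
\item[(W1)] $\{\iota'\}$ is a support of $w$, and all supports lie in $\{\iota',g',e'\}$.
\item[(W2)] Some support contains $g'$, and every support containing $g'$ contains $e'$.
\end{description}
To give $w$ exactly the shape $\B$, let each point lead to its own duplicate of its image, with the same label and outgoing supports. Relating each state to itself and its duplicates gives a joint simulation in both directions, so no formula changes its value. We therefore argue without duplicates.

\subsection{The Logic QCTL}

\begin{theorem}\label{thm:conp}
Deciding $\leQ$ is coNP-hard, even if $G$ is alternating and $G'$ is alternating except for one state of shape $\B$.
\end{theorem}
\begin{proof}
Let $\Gamma$ be a CNF formula with variables $1,\dots,n$. The states of $G$ are $\iota,d,g$ and $\ell_{j,b}$ for $1\leq j\leq n$ and $b\in\{0,1\}$. Each is labeled by a proposition of its own name. The state $\iota$ chooses some $\ell_{1,b}$. For $j<n$, the state $\ell_{j,b}$ chooses some $\ell_{j+1,b'}$, and $\ell_{n,b}$ leads to $d$. The state $d$ is random with support $\{\iota,g\}$, and $g$ is absorbing.

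The MDP $G'$ has states $\iota',d',g',e'$, the switch $w$, and states $\ell^C_{j,b}$. Here $C$ is either $\bot$ or a clause that is not satisfied by setting variable $j$ to $b$. Labels are inherited from $G$, except that $w$ is labeled $d$ and $e'$ has a fresh label. The transitions are as follows.
\begin{itemize}
\item $\iota'$ chooses any $\ell^C_{1,b}$.
\item For $j<n$, the state $\ell^C_{j,b}$ chooses any $\ell^{C'}_{j+1,b'}$ with $C'\in\{C,\bot\}$.
\item $\ell^C_{n,b}$ leads to $d'$ if $C$ is a clause, and to $w$ if $C=\bot$.
\item $d'$ is random with support $\{\iota',g'\}$, and $g',e'$ are absorbing.
\end{itemize}

Suppose that $(b_1,\dots,b_n)$ satisfies $\Gamma$, and let $\psi=\iota\vee d\vee\bigvee_j\ell_{j,b_j}$. Then $\iota\models\almost(\psi\until g)$. A path from $\iota'$ through $\psi$-states cannot reach $d'$, since no clause is falsified. So $g'$ can be reached only from $w$, and by (W2) this entails a positive probability of being absorbed in $e'$. Hence $\iota\not\leQ\iota'$.

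Suppose that $\Gamma$ is unsatisfiable. We show that equality of labels is a progress simulation. It satisfies (Sim). In any scheme, every edge can be followed, except possibly an edge to a node over $g$ when $G'$ is at $w$. Consider a configuration $(m,t)$. If $t=g'$, follow a path to $F$. Otherwise follow a path to a node over $\iota$, arriving at $\iota'$. Then follow a path of positive length to $F$, as follows. Whenever $G'$ is at $\iota'$, the next $n$ nodes of the path spell an assignment (complete it arbitrarily if the path ends earlier). Choose a clause $C$ that it falsifies and use the states $\ell^C_{j,b}$. In this way $w$ is avoided, and a final configuration is reached. By Theorem~\ref{thm:omega}, $\iota\leW\iota'$, so $\iota\leQ\iota'$.\qed
\end{proof}

\begin{corollary}\label{cor:neg}
It is coNP-hard to decide whether two states of an MDP satisfy the same formulas of $\qctl$ extended with negation of state formulas.
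\end{corollary}
\begin{proof}
In the construction above, take $\Sups(w)=\{\{\iota'\},\{g',e'\}\}$. Add to $G$ an absorbing state $e$ labeled like $e'$. Give $d$ the additional supports $\{\iota\}$ and $\{g,e\}$, and give $d'$ their primed versions. The satisfiable case is unchanged.

In the unsatisfiable case, equality of labels $R$ is still a progress simulation. Treat $e'$ like $g'$, and if $G'$ is at $w$ and the current node has support $\{g,e\}$, move to $g'$. Moreover $R^{-1}$ is a joint simulation, because each support in $G'$ is a copy of a support of the corresponding state of $G$. By induction, using Lemma~\ref{lem:transfer} in both directions, related states agree on all formulas with negation. Now take the disjoint union of $G$ and $G'$.\qed
\end{proof}

\subsection{The Logic QCTL$^*$}

A length-preserving partial function $N$ on $\{0,1\}^+$ is \emph{synchronous} if a finite automaton reading $u$ and $v$ in parallel recognizes the relation $v=N(u)$. The \emph{orbit} of $u$ is the sequence $u,N(u),N^2(u),\dots$, continued as long as it is defined. The following lemma is a standard encoding.

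\begin{lemma}\label{lem:orbit}
The halting problem reduces to deciding whether a synchronous function has an infinite orbit.
\end{lemma}
\begin{proof}
Take a deterministic Turing machine with one right-infinite tape. Write a machine configuration with $n$ cells as a word of length $n$, and put an $n$-bit counter on a second track. Let $N$ send a halting configuration, with any counter value, to the initial configuration with $n$ blank cells and counter~0. Call this a reset. Let $N$ send any other configuration to its successor and increment the counter, provided the successor fits and the counter does not overflow. Elsewhere $N$ is undefined. This function is synchronous, also after coding letters by binary blocks of equal length.

The counter increases between resets. So an infinite orbit contains two resets, and between them a halting run on the blank tape. Conversely, such a run gives a cycle for large $n$.\qed
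\end{proof}

\noindent{\bf The implementation.}
The MDP $G$ does not depend on $N$. It randomly generates a role $r\in\{1,2\}$ and a binary word, and then the strategy answers with a bit. In the table, $\sigma\in\{0,1\}$.
\begin{center}
\begin{tabular}{l@{\quad}l@{\quad}l@{\quad}l}
state&label&kind&successors\\\hline
$\iota$&$\mathsf{start}$&random&$x_{1,0},\ x_{1,1},\ x_{2,0},\ x_{2,1}$\\
$x_{r,\sigma}$&$\mathsf{read}$&random&$x_{r,0},\ x_{r,1},\ x_{r,\#},\ z_{r,\sigma}$\\
$x_{r,\#}$&$\mathsf{end}$&random&$c,\ z_{r,\#}$\\
$c$&$\mathsf{ask}$&choice&$d_0,\ d_1$\\
$d_0$&$\mathsf{toss}$&random&$\iota,\ e$\\
$d_1$&$\mathsf{toss}$&random&$\iota,\ g$\\
$z_{r,\sigma},\ z_{r,\#},\ e$&own name&random&$\iota$\\
$g$&own name&random&$g$
\end{tabular}
\end{center}
There are 18 states. A \emph{round} runs from a visit to $\iota$ until the next visit to $\iota$ or $g$.

\smallskip\noindent{\bf The specification.}
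The MDP $G'$ chooses two words at once, one for each role. Given $N$, build a complete deterministic automaton over $\{0,1\}^2$ with initial state $q_0$ and two sets of states. After reading $(u,v)$ it is
\begin{itemize}
\item in $Q_{\mathrm{edge}}$ iff $v=N(u)$ or $u=N(v)$;
\item in $Q_{\mathrm{stop}}$ iff $u=v$ and $N(u)$ is undefined.
\end{itemize}
Write $q\cdot a$ for its transition on $a=(a_1,a_2)\in\{0,1\}^2$. The MDP $G'$ has the following choice states.
\begin{center}
\begin{tabular}{l@{\quad}l@{\quad}l}
state&label&successors\\\hline
$\iota'$&$\mathsf{start}$&$y_{q_0\cdot b,\,b}$ for all $b\in\{0,1\}^2$\\
$y_{q,a}$&$\mathsf{read}$&$y_{q\cdot b,\,b}$ for all $b\in\{0,1\}^2$;\ \ $z'_{1,a_1},\ z'_{2,a_2},\ k_1,\ k_2$;\\
&&$\ke$ if $q\in Q_{\mathrm{edge}}$;\ \ $\ks$ if $q\in Q_{\mathrm{stop}}$\\
$k_r$&$\mathsf{end}$&$c',\ z'_{r,\#}$\\
$\ke$&$\mathsf{end}$&$c',\ z'_{1,\#},\ z'_{2,\#}$\\
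$\ks$&$\mathsf{end}$&$c'',\ z'_{1,\#},\ z'_{2,\#}$\\
$c'$&$\mathsf{ask}$&$d'_0,\ w$\\
$c''$&$\mathsf{ask}$&$d'_0,\ d'_1$
\end{tabular}
\end{center}
It also has primed copies of $d_0,d_1,e,g$ and of the $z$-states, with the same labels and with primed successors. Finally it has the switch $w$, labeled $\mathsf{toss}$.

The idea is that $G'$ can safely head for $g'$ exactly when the answers in $G$ are inconsistent: two words adjacent under $N$ receive different bits, or a word without successor receives~1.

\begin{lemma}\label{lem:yes}
If $N$ has an infinite orbit, then $\iota\not\leS\iota'$.
\end{lemma}
\begin{proof}
Choose $n$ such that the set $Z\subseteq\{0,1\}^n$ of words with infinite orbit is nonempty, and let $\bar Z=\{0,1\}^n\setminus Z$. If $v=N(u)$, then $u\in Z$ iff $v\in Z$. If $N(u)$ is undefined, then $u\notin Z$.

For $\sigma\in\{0,1,\#\}$ let $\xi_{r,\sigma}=\positive(\Next z_{r,\sigma})$. In $G$ it holds exactly at $x_{r,\sigma}$. In $G'$ it holds exactly at the states $y_{q,a}$ with $a_r=\sigma$ if $\sigma\ne\#$, and at $k_r,\ke,\ks$ if $\sigma=\#$. For $U\subseteq\{0,1\}^n$ define
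\begin{align*}
\theta_U&=\bigvee_{r\in\{1,2\}}\ \bigvee_{u\in U}\Bigl(\Next^{n+1}\xi_{r,\#}\wedge\bigwedge_{j=1}^n\Next^j\xi_{r,u_j}\Bigr),\\
\eta&=\mathsf{start}\wedge\Next^{n+4}e\wedge\bigwedge_{j=1}^n\Next^j\mathsf{read},\\
\varphi&=(\neg\eta\vee\theta_{\bar Z})\until(\mathsf{start}\wedge\theta_Z\wedge\Next^{n+4}g).
\end{align*}
The negation in $\neg\eta$ can be pushed to the propositions, so $\almost(\varphi)$ is a $\qctl^*$ formula.

In $G$, choose $d_1$ iff the word of the current round is in $Z$. Each round ends almost surely, and ends in $g$ with a fixed positive probability. So $g$ is reached almost surely, and the right side of $\varphi$ holds at the start of the last round. Wherever $\eta$ holds, the round generates a word of length $n$ and passes through $d_0$, so $\theta_{\bar Z}$ holds. Hence $\iota\models\almost(\varphi)$.

Suppose that a strategy achieves $\varphi$ almost surely from $\iota'$. Then some history of positive probability is at $\iota'$ at a position $j$, satisfies $\theta_Z$ there, and ends in $g'$ at position $j+n+4$. After position $j$ it passes through $n$ $y$-states, spelling a pair $(u,v)$, and then through a $k$-state. If that state is $\ks$, then $u=v$ has no successor and yet lies in $Z$, which is impossible. So the history continues through $c'$ and $w$.

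By (W2), replacing its last state by $e'$ gives another history of positive probability. It does not contain the absorbing state $g'$. On all its continuations, the right side of $\varphi$ therefore fails at every position up to $j$. So the left side must hold at $j$. Since $\eta$ holds there, so does $\theta_{\bar Z}$.

Both $\theta_Z$ and $\theta_{\bar Z}$ are determined by the common part of the two histories. If the $k$-state is $k_r$, the word of role $r$ lies in both $Z$ and $\bar Z$. If it is $\ke$, one of $u,v$ lies in $Z$ and the other in $\bar Z$, although one is the image of the other under $N$. Both cases are contradictory.\qed
\end{proof}

\begin{lemma}\label{lem:no}
If all orbits of $N$ are finite, then $\iota\leW\iota'$.
\end{lemma}
\begin{proof}
Let $R$ relate each of $\iota,c,d_0,d_1,e,g$ and the $z$-states to its primed version. In addition let it relate
\begin{itemize}
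\item $x_{r,\sigma}$ to every $y_{q,a}$ with $a_r=\sigma$, and $x_{r,\#}$ to $k_r,\ke,\ks$;
\item $c$ to $c''$, and both $d_0$ and $d_1$ to $w$.
\end{itemize}
The tables and (W1), (W2) show that $R$ satisfies (Sim). Fix a scheme. At a choice state of $G'$, (Sim) allows every edge to be followed, and the same is true at the copied random states. At $w$, edges to nodes over $\iota$ can be followed by (W1). We show that every configuration $(m,t)$ reaches a final one in one or more moves. Theorem~\ref{thm:omega} then completes the proof.

If $t=g'$, follow a path of positive length to $F$. Otherwise there is a possibly empty path from $m$ to a node $m_0$ over $\iota$ that leaves nodes over $d_0,d_1$ only towards $\iota$. Follow it to $(m_0,\iota')$, and choose a path of positive length from $m_0$ to $F$. If this path has no node over $d_1$, follow it, using $d'_0$ for $d_0$. This avoids $w$, and we are done. Otherwise follow it in the same way up to the last node $m_1$ over $\iota$ that precedes the first node over $d_1$.

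For each role $r$ and word $u=u_1\cdots u_n$, there is a unique path $\pi(r,u)$ from $m_1$ whose further nodes are over
\[
x_{r,u_1},\ \dots,\ x_{r,u_n},\ x_{r,\#},\ c,\ d_b
\]
for some bit $b$. This is because the states before $c$ are random, while a node over $c$ has one successor. Put $f(r,u)=b$. By the choice of $m_1$, some $(r,u)$ has $f(r,u)=1$. Replace $(r,u)$ by $(3-r,N(u))$ as long as the latter is defined and has value~1. The orbit of $u$ is finite, so we stop with $f(r,u)=1$ in one of two cases.

\emph{Case 1: $N(u)$ is undefined.} Follow $\pi(r,u)$ through the $y$-states spelling $(u,u)$ and then through $\ks,c'',d'_1$. Then follow the edge to the node over $g$.

\emph{Case 2: $v=N(u)$ and $f(3-r,v)=0$.} Move through the $y$-states spelling $u$ in role $r$ and $v$ in role $3-r$, and then through $\ke,c',w$. At each step let $P$ consist of the current nodes of both $\pi(r,u)$ and $\pi(3-r,v)$. These are moves, since the supports used are singletons and both nodes are related to the state entered. At $w$, the set $P$ has one node over $d_1$ and one over $d_0$. Hence $R(h(\Succ(P)))=\{\iota',g',e'\}$. By (W1) and (W2) there is a move to $g'$ with a node over $g$.

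In both cases we have reached $g'$, and from there we follow a path to $F$.\qed
\end{proof}

\begin{theorem}\label{thm:undec}
Deciding $\leS$ is $\Pi^0_1$-complete, and so is deciding $\leW$. Hardness holds for a fixed alternating $G$ with 18 states, and for $G'$ alternating except for one state of shape $\B$.
\end{theorem}
\begin{proof}
Since ${\leW}\subseteq{\leS}$, Lemmas~\ref{lem:orbit}--\ref{lem:no} reduce non-halting to each of the two relations. Their complements are recursively enumerable: enumerate all formulas and model check both states.\qed
\end{proof}

\subsection{The Dichotomy}

\begin{theorem}\label{thm:main}
Let $\mathcal K$ be a set of shapes that includes those of choice states and random states. Let $G$ range over all finite MDPs, and $G'$ over those whose shapes lie in $\mathcal K$.
\begin{enumerate}
\item If every shape in $\mathcal K$ has the exchange property, then ${\leW}={\leS}={\leQ}=\Cmax$, and this relation is computable in time $O(|G|\,|G'|)$.
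\item Otherwise $\leQ$ is coNP-complete, and $\leS$ and $\leW$ are undecidable. None of the three equals $\Cmax$ in general.
\end{enumerate}
\end{theorem}
\begin{proof}
Combine Theorems~\ref{thm:until}--\ref{thm:undec}. For the last assertion, take a satisfiable $\Gamma$ in the proof of Theorem~\ref{thm:conp}. Equality of labels is a combined simulation there, by (W1) and (W2), but $\iota\not\leQ\iota'$.\qed
\end{proof}

\noindent{\bf Concluding remarks.}
By Theorem~\ref{thm:undec}, no effective proof method, abstraction refinement included, is sound and complete for $\qctl^*$ refinement of general MDPs. Joint simulation is a quadratic-time test that is always sound, and it is complete for specifications with the exchange property. We have not determined whether the equivalence induced by $\qctl^*$ with unrestricted negation is decidable. Our reduction does not apply to it, since it needs one state of $G'$ to simulate inequivalent states of $G$.

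\end{document}
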